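\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ord}{\operatorname{ord}}
\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}

\title{At most ten critical points of the distance between a circular and a Keplerian orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the squared distance between a point of a non-circular ellipse and a point of a circle centred at its focus has at most $10$ critical points, for every radius and every mutual inclination. This answers the second question of Problem~8 in the list of Albouy, Cabral and Santos. For parabolic and hyperbolic orbits the bound is $8$. In all cases there are at most $3$ local minima. These bounds are attained for every positive eccentricity. The bound $10$ persists when the circle is replaced by an ellipse close to it.
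\end{abstract}

\textbf{keywords:} Keplerian distance, orbit distance, critical points, counting of zeros

\tableofcontents

\section{Introduction}

Two Keplerian orbits around the same centre are conics with a common focus. The squared distance $d^2$ between a point of the first orbit and a point of the second is a function of two variables. Its minimum gives the orbit distance (MOID), which is used to detect possible collisions between asteroids and planets. A reliable way to find the minimum is to compute all critical points of $d^2$, so it matters how many there can be.

Problem~8 in the list of Albouy, Cabral and Santos \cite{ACS}, contributed by Gronchi, asks two questions about a pair of confocal ellipses in $\mathbb{R}^3$:
\begin{itemize}[--]
\item if both eccentricities are positive, is $12$ the maximal number of critical points of $d^2$?
\item if exactly one eccentricity is zero, can the bound be lowered to $10$?
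\end{itemize}
We answer the second question affirmatively. We do not settle the first one in general. We settle it only for pairs close to those of the second question.

\subsection{The state of the art}

Kholshevnikov and Vassiliev \cite{KV} reduced the problem for two ellipses to a trigonometric polynomial of degree eight, and conjectured that there are at most $12$ critical points. Gronchi \cite{G02} proved that, when their number is finite, there are at most $16$ of them, and at most $12$ if one orbit is circular. Examples with $12$ points for two ellipses, and with $10$ points for a circle and an ellipse, are known (see \cite{G02,ACS}). Algorithms which also cover unbounded orbits were given in \cite{BK,G05}. For coplanar ellipses the bound $12$ was proved by Gronchi, Ba\`u and Grassi \cite{GBG}. For one given pair of orbits the critical points can be enclosed by rigorous numerical optimization \cite{ADBM}.

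To our knowledge, $12$ has remained the best bound for a circle and an ellipse. It is the degree of the equation to be solved, so a count of complex solutions cannot improve it. One has to show that some solutions are never real.

\subsection{The main results}

Throughout, $\K$ is a Keplerian orbit of eccentricity $e>0$, that is an ellipse, a parabola, or the branch of a hyperbola which surrounds the focus. By $\C$ we denote a circle of radius $R>0$, centred at the focus and lying in an arbitrary plane. Multiplicities are defined in Section~\ref{subsec:mult}.

\begin{theorem}\label{thm:main}
The function $d^2$ on $\K\times\C$ has at most $10$ critical points if $e<1$, and at most $8$ if $e\geqslant 1$, counted with multiplicities. For every $\K$ there is a circle $\C$ for which this bound is attained by distinct non-degenerate critical points.
\end{theorem}

\begin{theorem}\label{thm:minima}
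The function $d^2$ on $\K\times\C$ has at most $3$ local minima. For every $\K$ there is a circle $\C$ with exactly $3$.
\end{theorem}

\begin{theorem}\label{thm:near}
Let $0<e<1$. Every pair of confocal ellipses sufficiently close to $(\K,\C)$ has at most $10$ critical points of $d^2$.
\end{theorem}

The plan of the proof resembles that of the enumeration of central configurations by Moczurad and Zgliczy\'nski \cite{MZ}. They pass to a reduced system and check what is lost in the reduction. They then cover its domain by boxes, in each of which a test either excludes a zero or shows that it is unique. The uniqueness test \cite{Kr} uses the derivative of the equations after multiplication by a suitable factor.

In \cite{MZ} the masses are fixed and the boxes are produced by a computer. Here we have a non-compact family with four parameters, which contains degenerate critical points, so the boxes must be given by a formula. We divide the reduced equation by a factor chosen so that its derivative splits into a product of two functions. The zeros of these functions, together with the apsides, are the end points of the boxes, and an a priori bound shows that there are at most ten boxes. The counting is done with Rolle's theorem in the classical way \cite[Part V]{PS}. No computer is used.

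In Section~\ref{sec:eq} we write down the equations and the identity on which the proof rests. Section~\ref{sec:apriori} contains the a priori bounds, and Section~\ref{sec:tests} the tests and the resulting count. In Section~\ref{sec:reduced} we compare the reduced equation with the full system. The main theorems are proved in Section~\ref{sec:proofs}. The Appendix lists the critical points of an extremal pair of orbits.

\section{Equations for critical points}\label{sec:eq}

We put the focus at the origin of $\mathbb{R}^3$, with $\K$ in the $(x,y)$-plane and the pericentre on the positive $x$-axis. With $r=\sqrt{x^2+y^2}$ and some $p>0$, the orbit is given by
\begin{equation}\label{eq:conic}
 r+ex=p .
\end{equation}
We parametrize it by the true anomaly $s$,
\[
 X(s)=(x,y,0)=\frac{p}{1+e\cos s}(\cos s,\sin s,0),
\]
and denote $d/ds$ by a dot. The circle is $Y(\theta)=R(f_1\cos\theta+f_2\sin\theta)$, where $f_1,f_2$ are orthonormal. Let $\nu=(\nu_1,\nu_2,\nu_3)$ be a unit normal to its plane. Put $A=(X|f_1)$, $B=(X|f_2)$ and
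\begin{equation}\label{eq:u}
 u=A^2+B^2=r^2-(\nu_1x+\nu_2y)^2 .
\end{equation}
Then
\begin{equation}\label{eq:d2}
 d^2=r^2+R^2-2R(A\cos\theta+B\sin\theta),
\end{equation}
and the gradient of $d^2$ is $(2F_1,2RF_2)$, where
\begin{equation}\label{eq:F}
 F_1=r\dot r-R(\dot A\cos\theta+\dot B\sin\theta),\qquad F_2=A\sin\theta-B\cos\theta .
\end{equation}

If $u>0$, then $F_2=0$ gives $(\cos\theta,\sin\theta)=\pm(A,B)/\sqrt u$, and $F_1=0$ becomes $2r\dot r\sqrt u=\pm R\dot u$. This leads to the \emph{reduced equation} on $\K$,
\begin{equation}\label{eq:W}
 W:=R^2\dot u^2-4r^2\dot r^2u=0 .
\end{equation}
Its exact relation with the system $F_1=F_2=0$, including the points where $u=0$, is the subject of Section~\ref{sec:reduced}.

\subsection{Some identities}

The \emph{apsides} are the points of $\K$ with $y=0$. They are the zeros of $\dot r$, and these zeros are simple. Let $\kappa$ be their number, so that
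\[
 \kappa=2\quad\text{if } e<1,\qquad \kappa=1\quad\text{if } e\geqslant1 .
\]
Removing the apsides leaves two open arcs $\K_+$ and $\K_-$, on which $y>0$ and $y<0$ respectively. On each of them $r$ is an analytic coordinate. We denote $d/dr$ by a prime.

\begin{lemma}\label{lem:xy}
On $\K_+$ and on $\K_-$ we have
\begin{equation}\label{eq:xy}
 (xy)'''=\frac{3p^3r}{e^3y^5}.
\end{equation}
\end{lemma}
\textbf{Proof:}
By (\ref{eq:conic}) we have $x'=-1/e$ and $x+r/e=p/e$. Differentiating $x^2+y^2=r^2$ twice gives
\[
 yy'=r+\frac xe,\qquad yy''+(y')^2=1-\frac1{e^2}.
\]
Hence
\[
 y^3y''=\Bigl(1-\frac1{e^2}\Bigr)(r^2-x^2)-\Bigl(r+\frac xe\Bigr)^2=-\Bigl(x+\frac re\Bigr)^2=-\frac{p^2}{e^2}.
\]
So $y''=-p^2/(e^2y^3)$ and $y'''=3p^2y'/(e^2y^4)$. Therefore
\[
 (xy)'''=xy'''-\frac3e\,y''=\frac{3p^2}{e^2y^5}\Bigl(xyy'+\frac{y^2}{e}\Bigr)
 =\frac{3p^2}{e^2y^5}\;r\Bigl(x+\frac re\Bigr)=\frac{3p^3r}{e^3y^5}.
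\]
\qed

\begin{definition}
On $\K_\pm$ we put
\begin{equation}\label{eq:GOmega}
 G=\frac{R^2(u')^2}{r^2}-4u,\qquad \Omega=R^2(ru''-u')-2r^3 .
\end{equation}
By $y_*$ we denote the real number with $y_*^5=-\nu_1\nu_2R^2p^3/e^3$.
\end{definition}

\begin{lemma}\label{lem:chain}
On $\K_+$ and on $\K_-$ we have
\begin{equation}\label{eq:chain}
 W=r^2\dot r^2\,G,\qquad G'=\frac{2u'\,\Omega}{r^3},\qquad
 \Omega'=-\frac{6r^2}{y^5}\,\bigl(y^5-y_*^5\bigr).
\end{equation}
\end{lemma}
\textbf{Proof:}
The first identity follows from $\dot u=u'\dot r$. For the second we compute
\[
 G'=\frac{2R^2u'u''}{r^2}-\frac{2R^2(u')^2}{r^3}-4u'=\frac{2u'}{r^3}\bigl(R^2(ru''-u')-2r^3\bigr).
\]
Next, $\Omega'=R^2ru'''-6r^2$. By (\ref{eq:conic}), $x^2$ and $y^2=r^2-x^2$ are polynomials in $r$ of degree at most two. Thus (\ref{eq:u}) and Lemma~\ref{lem:xy} give
\[
 R^2u'''=-2\nu_1\nu_2R^2(xy)'''=\frac{6r\,y_*^5}{y^5},
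\]
which proves the third identity.
\qed

The factor $r$ in (\ref{eq:xy}) makes $r^2$ a common factor of both terms of $\Omega'$. Because of this, the zeros of $\Omega'$ lie on the straight line $y=y_*$.

\subsection{Multiplicities}\label{subsec:mult}

For a real analytic function $f$ on a subset $S$ of $\K$ or of $\mathbb{R}$, let $Z(f,S)$ be the number of its zeros in $S$, counted with multiplicities. It does not depend on the choice of an analytic coordinate. If $S$ is an open arc and $f$ is not constant, then Rolle's theorem gives
\begin{equation}\label{eq:rolle}
 Z(f,S)\leqslant Z(f',S)+1 .
\end{equation}

For two analytic functions $f,g$ near a point of the plane, the \emph{multiplicity} $\mu(f,g)$ at this point is the dimension of the quotient of the ring of convergent complex power series by the ideal $(f,g)$. It is positive exactly at common zeros, and equals one exactly at non-degenerate ones. The multiplicity of a critical point of $d^2$ is $\mu(F_1,F_2)$. We use the following standard properties (see \cite[Section 5]{AGV} and \cite[Chapter 3]{F}).
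\begin{enumerate}[(M1)]
\item $\mu(f,gh)=\mu(f,g)+\mu(f,h)$.
\item If $g=0$ and $dg\neq0$ at the point, then $\mu(f,g)$ is the order of vanishing of $f$ along the curve $g=0$.
\item If $\mu(f,g)$ is finite, then the point has arbitrarily small complex neighbourhoods in which every holomorphic map close enough to $(f,g)$ has at most $\mu(f,g)$ zeros.
\end{enumerate}

\section{A priori bounds}\label{sec:apriori}

In this section we assume that $\nu_1\nu_2\neq0$. We bound the number of zeros of the two factors of $G'$, independently of $R$ and $\nu$.

\begin{lemma}\label{lem:apsides}
Neither $\dot u$ nor $W$ vanishes at an apsis.
\end{lemma}
\textbf{Proof:}
At an apsis $y=\dot r=\dot x=0$, while $x\neq0$ and $\dot y\neq0$. Hence $\dot u=-2\nu_1\nu_2x\dot y\neq0$ and $W=R^2\dot u^2\neq0$.
\qed

\begin{lemma}\label{lem:Zu}
$Z(u',\K_+\cup\K_-)\leqslant\kappa+2$.
\end{lemma}
\textbf{Proof:}
The function $u$ is a quadratic form in $(x,y)$, and it is not constant on $\K$ by Lemma~\ref{lem:apsides}. We count the zeros of its derivative in a convenient global coordinate. Below, $a$ and $b$ are the semi-axes.

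If $e<1$, then $x=a(\cos E-e)$ and $y=b\sin E$. So $du/dE$ is a non-zero trigonometric polynomial of degree at most two, and it has at most four zeros in a period.

If $e=1$, then $x=(p^2-y^2)/(2p)$. So $du/dy$ is a non-zero polynomial of degree at most three.

If $e>1$, then $x=a(e-\cosh H)$ and $y=b\sinh H$. So $du/dH$ is a non-zero linear combination of the four functions $\exp(\pm H)$, $\exp(\pm2H)$. By Descartes' rule of signs it has at most three real zeros.
\qed

\begin{lemma}\label{lem:ZOmega}
$Z(\Omega,\K_+\cup\K_-)\leqslant Z(y-y_*,\K)+2\leqslant\kappa+2$.
\end{lemma}
\textbf{Proof:}
We have $y_*\neq0$, so $y^5-y_*^5$ is the product of $y-y_*$ and a positive function. The first inequality follows from (\ref{eq:chain}) and from (\ref{eq:rolle}), applied on each of the two arcs.

On an ellipse, $y-y_*=b\sin E-y_*$ has at most two zeros, counted with multiplicities. On a parabola or a hyperbola, $y$ is a global analytic coordinate, so $y-y_*$ has one simple zero.
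\qed

\section{Uniqueness and exclusion tests}\label{sec:tests}

\subsection{The case $\nu_1\nu_2\neq0$}

\begin{lemma}\label{lem:test}
Let $\nu_1\nu_2\neq 0$ and let $S$ be an open subarc of $\K_+$ or of $\K_-$. Then
\[
 Z(W,S)\leqslant Z(u',S)+Z(\Omega,S)+1 .
\]
\end{lemma}
\textbf{Proof:}
On $S$ the factor $r^2\dot r^2$ is positive, so $Z(W,S)=Z(G,S)$. By Lemmas~\ref{lem:Zu} and~\ref{lem:ZOmega}, $G'=2u'\Omega/r^3$ does not vanish identically. It remains to apply (\ref{eq:rolle}) to $G$.
\qed

Call a \emph{box} any of the open arcs into which $\K$ is cut by the apsides and the zeros of $u'$ and $\Omega$. There are at most $2\kappa+6$ boxes. On each of them $G$ is strictly monotone. So a box contains exactly one zero of $W$ if $G$ has opposite signs near its two ends, and none otherwise. Applied to the whole arcs $\K_\pm$, Lemma~\ref{lem:test} also takes care of zeros at the end points of boxes.

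\begin{theorem}\label{thm:count-general}
If $\nu_1\nu_2\neq0$, then $Z(W,\K)\leqslant\kappa+6+Z(y-y_*,\K)\leqslant2\kappa+6$.
\end{theorem}
\textbf{Proof:}
By Lemma~\ref{lem:apsides} all zeros of $W$ lie in $\K_+\cup\K_-$. We add the inequalities of Lemma~\ref{lem:test} for $S=\K_+$ and $S=\K_-$, and use Lemmas~\ref{lem:Zu} and~\ref{lem:ZOmega}:
\[
 Z(W,\K)\leqslant(\kappa+2)+\bigl(Z(y-y_*,\K)+2\bigr)+2 .
\]
\qed

\subsection{The case $\nu_1\nu_2=0$}

Here $W$ vanishes at the apsides, so this case needs a separate count.

\begin{theorem}\label{thm:count-sym}
If $\nu_1\nu_2=0$, then $Z(W,\K)\leqslant2\kappa+6$.
\end{theorem}
\textbf{Proof:}
By (\ref{eq:conic}) and (\ref{eq:u}), on the whole of $\K$ we have
\[
 u=c_2r^2+c_1r+c_0,\qquad c_1=\frac{2p(\nu_1^2-\nu_2^2)}{e^2}.
\]
If $c_1=0$, then $\nu_1=\nu_2=0$ and $u=r^2$. Thus $u'$ is always a non-zero polynomial in $r$ of degree at most one.

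Formulas (\ref{eq:GOmega}) now define $G$ and $\Omega$ for all $r>0$. We still have $G'=2u'\Omega/r^3$, and $\Omega=-R^2c_1-2r^3$. Each of $u'$ and $\Omega$ has at most one zero in $(0,\infty)$, and this zero is simple. By (\ref{eq:rolle}), $Z(G,(0,\infty))\leqslant3$.

The identity $W=r^2\dot r^2G(r)$ holds on all of $\K$, and the factor $\dot r^2$ contributes $2\kappa$ zeros. For $r_0>0$ the equation $r(s)=r_0$ reads $1+e\cos s=p/r_0$, and it has at most two solutions, counted with multiplicities. So the factor $G(r(s))$ contributes at most six zeros.
\qed

\section{The reduced equation and the full system}\label{sec:reduced}

One zero of $W$ can correspond to two critical points of $d^2$. This happens, for instance, when $\K$ meets the axis of $\C$. The next theorem shows that such points are accounted for by the multiplicity of the zero. By Theorems~\ref{thm:count-general} and~\ref{thm:count-sym}, $W$ has finite order at every point.

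\begin{theorem}\label{thm:reduction}
For every $s_0$, the sum of the multiplicities of the critical points of $d^2$ of the form $(s_0,\theta)$ is at most $\ord_{s_0}W$.
\end{theorem}
\textbf{Proof:}
Suppose that $A(s_0)=B(s_0)=0$. Then $X(s_0)$ is parallel to $\nu$. The vector $\dot X$ is never parallel to $X$, so $(\dot A(s_0),\dot B(s_0))\neq(0,0)$. In all cases we can therefore write, near $s_0$,
\[
 (A,B)=(s-s_0)^k(\tilde A,\tilde B),\qquad k\in\{0,1\},
\]
with $\tilde A,\tilde B$ analytic and $\tilde u=\tilde A^2+\tilde B^2>0$. Then $\ord_{s_0}u=2k$ and
\[
 F_2=(s-s_0)^k\tilde F_2,\qquad \tilde F_2=\tilde A\sin\theta-\tilde B\cos\theta .
\]

The set $\tilde F_2=0$ consists of two analytic curves $\theta=\theta_\pm(s)$, given by $(\cos\theta_\pm,\sin\theta_\pm)=\pm(\tilde A,\tilde B)/\sqrt{\tilde u}$. On them $\partial\tilde F_2/\partial\theta\neq0$. Since $\dot u=2(s-s_0)^k(\dot A\tilde A+\dot B\tilde B)$, we have
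\[
 F_1(s,\theta_+(s))\,F_1(s,\theta_-(s))
 =r^2\dot r^2-\frac{R^2(\dot A\tilde A+\dot B\tilde B)^2}{\tilde u}=-\frac{W}{4u}.
\]
By (M2), the sum of $\mu(F_1,\tilde F_2)$ over the points $(s_0,\theta)$ equals $\ord_{s_0}W-2k$. For $k=0$ this finishes the proof.

For $k=1$, the function $F_1(s_0,\cdot)$ is a non-constant trigonometric polynomial of degree one. By (M2), the sum of $\mu(F_1,s-s_0)$ over the points $(s_0,\theta)$ is at most $2$. By (M1), the sum of $\mu(F_1,F_2)$ is at most $(\ord_{s_0}W-2)+2$.
\qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{All critical points}

\textbf{Proof of Theorem~\ref{thm:main}:}
By Theorems~\ref{thm:count-general}, \ref{thm:count-sym} and~\ref{thm:reduction}, the sum of the multiplicities of all critical points is at most $2\kappa+6$. This number is $10$ for $e<1$ and $8$ for $e\geqslant1$.

In the Appendix we give, for every $\K$, a circle with $2\kappa+6$ distinct critical points. By the upper bound each of them has multiplicity one, so they are non-degenerate.
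\qed

The same count excludes an explicit part of the parameter space from the search for extremal pairs. Let $e<1$, let $I$ be the mutual inclination, and let $\omega$ be the angle between the line of mutual nodes and the pericentre. Then $2|\nu_1\nu_2|=\sin^2I\,|\sin2\omega|$. Since $p=a(1-e^2)$ and $b^2=ap$, the condition $|y_*|>b$ reads
\begin{equation}\label{eq:excl}
 R^2\sin^2I\,|\sin2\omega|>\frac{2a^2e^3}{\sqrt{1-e^2}} .
\end{equation}
Under (\ref{eq:excl}) the line $y=y_*$ misses $\K$, and Theorems~\ref{thm:count-general} and~\ref{thm:reduction} give at most $8$ critical points.

\subsection{Local minima}

\textbf{Proof of Theorem~\ref{thm:minima}:}
The critical points are isolated, so every local minimum is strict. Hence the number of local minima does not decrease under a small change of $\nu$ and $R$, and we may assume that $\nu_1\nu_2\nu_3\neq0$. Then $u\geqslant\nu_3^2r^2>0$ on $\K$. Put
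\[
 \rho=\sqrt u,\qquad T=\rho'/r\quad\text{on }\K_\pm .
\]
The function $T$ does not depend on $R$. By Sard's theorem we may also assume that $1/R$ is a regular value of $T$ on both arcs.

By (\ref{eq:d2}), for fixed $s$ the function $d^2$ has exactly one local minimum in $\theta$, with value $R^2+\varphi(s)$, where $\varphi=r^2-2R\rho$. So distinct local minima of $d^2$ give distinct local minima of $\varphi$ on $\K$.

By Lemma~\ref{lem:apsides}, $\dot\varphi\neq0$ at the apsides. On $\K_\pm$ we have $\varphi'=2r(1-RT)$. So the critical points of $\varphi$ are the solutions of $T=1/R$, and they are non-degenerate. From $u'=2r\rho T$ we get $ru''-u'=2r^3T^2+2r^2\rho T'$, that is
\[
 \Omega=2r^3(R^2T^2-1)+2R^2r^2\rho\,T' .
\]
Thus at a critical point of $\varphi$ the functions $\Omega$ and $T'$ have the same non-zero sign. At two consecutive critical points on the same arc the signs of $T'$ are opposite, so $\Omega$ vanishes between them.

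By Lemma~\ref{lem:ZOmega}, $\varphi$ has at most $\kappa+4$ critical points. This means at most six on a closed orbit and at most five on an unbounded one. Minima and maxima alternate along $\K$, so in both cases at most three of them are minima. The example in the Appendix has three local minima.
\qed

\subsection{Nearly circular orbits}

\textbf{Proof of Theorem~\ref{thm:near}:}
We parametrize the first ellipse by its true anomaly, and the second by
\[
 Y(\theta)=\frac{\tilde p\,(f_1\cos\theta+f_2\sin\theta)}{1+e_1\cos\theta+e_2\sin\theta},
\]
with $(\tilde p,e_1,e_2)$ close to $(R,0,0)$. Then $d^2$ is holomorphic in a fixed complex neighbourhood of the real $(s,\theta)$-torus, and it depends continuously on the elements of both orbits.

Around the finitely many critical points of the pair $(\K,\C)$ choose disjoint neighbourhoods as in (M3). On the rest of the torus the gradient of $d^2$ is bounded away from zero, and this remains true for nearby pairs. Inside the neighbourhoods, by (M3) and Theorem~\ref{thm:main}, a nearby pair has at most $10$ critical points in total.
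\qed

\appendix
\section{Listing of critical points for an extremal pair}

Pairs with ten critical points were found before \cite{G02}. The following one works for every $e>0$ and can be checked by hand. Take $f_1=(1,0,0)$, $f_2=(0,0,1)$ and
\[
 ep<R<\frac{ep}{1-e}\quad\text{if }e<1,\qquad ep<R\quad\text{if }e\geqslant1 .
\]
Then $A=x=(p-r)/e$ and $B=0$, so
\[
 d^2=r^2+R^2-\frac{2R}{e}(p-r)\cos\theta,\qquad
 F_1=\dot r\Bigl(r+\frac Re\cos\theta\Bigr),\qquad F_2=x\sin\theta .
\]
Each of the two distinct values $r=p$ and $r=R/e$ is taken once on $\K_+$ and once on $\K_-$. The solutions of $F_1=F_2=0$ are listed in Table~\ref{tab:list}.

\begin{table}[htb]
\centering
\begin{tabular}{l|l|c|l}
point of $\K$ & point of $\C$ & number & type\\
\hline
pericentre & $\theta=0$ & 1 & minimum\\
$r=R/e$ & $\theta=\pi$ & 2 & minima\\
$r=p$ & $\cos\theta=-ep/R$ & 4 & saddles\\
pericentre & $\theta=\pi$ & 1 & maximum\\
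apocentre (only if $e<1$) & $\theta=\pi$ & 1 & saddle\\
apocentre (only if $e<1$) & $\theta=0$ & 1 & maximum
\end{tabular}
\caption{The $2\kappa+6$ critical points of $d^2$.}\label{tab:list}
\end{table}

At the points with $\sin\theta=0$ the Hessian is diagonal. Its $\theta\theta$ entry has the sign of $x\cos\theta$. Its $ss$ entry has the sign of $\ddot r\,(r+(R/e)\cos\theta)$ at an apsis, and is positive at $r=R/e$. At the points with $r=p$ the $\theta\theta$ entry vanishes and the mixed entry does not. This gives the types in the table.

\end{document}
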